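\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Three-level spin system under power-limited driving fields:\\ The optimal coherence time of a nitrogen-vacancy spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how long an unknown state of a nitrogen-vacancy (NV) spin can be protected from a Gaussian spin bath by any driving field with root-mean-square Rabi frequency $\Omega$. The bath spectrum $S(\omega)$ is an arbitrary sum of Lorentzians, and the noise may be stronger than the drive. Above a threshold power, the optimal decoherence rate is of order $S(\Omega^2/(\Omega+s))$, where $s$ is the quasi-static linewidth. Below it, no drive improves on free evolution by more than a constant factor. The limit follows from a nonlinear Parseval inequality. It is attained by a concatenated sequence of frequency sweeps of constant amplitude, which also tolerates weak fluctuations of both microwave amplitudes. For Ornstein-Uhlenbeck noise of variance $\sigma^2$ and correlation time $\tau\gg1/\sigma$, the threshold is $\Omega\sim\sigma(\sigma\tau)^{-1/6}$. The optimal coherence time then grows as $\tau(\Omega/\sigma)^4$ up to $\Omega\sim\sigma$, and as $\tau(\Omega/\sigma)^2$ beyond.
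\end{abstract}

\maketitle

The ground state of the nitrogen-vacancy (NV) center in diamond is a spin triplet whose two microwave transitions can be driven separately. Its use as a memory or a sensor is limited by the fluctuating field of nearby spins, which is often well described by an Ornstein-Uhlenbeck (OU) process \cite{delange}. Driving averages this field out, but the available microwave power is finite and the drive has noise of its own.

Cai {\it et al.} \cite{cai} introduced concatenated continuous decoupling (CCD), in which successively weaker fields correct the fluctuations of the stronger ones. Mishra, Chotorlishvili, Rau and Berakdar \cite{mishra} applied it to the three-level NV spin. They compared a few drives numerically, for a fixed initial state, and found that higher orders of CCD give higher purity and lower entropy. Their comparison leaves open how small the loss of coherence can be when all drives compete.

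Continuous schemes have since been refined \cite{salhov,kuno}, and decoupling of all three levels has been demonstrated \cite{yuan,tripathi}. The analysis of CCD assumes that the noise is weak compared with the Rabi frequency $\Omega$. When the linewidth $\sigma$ exceeds $\Omega$, one uses phase-cycled adiabatic sweeps, first developed in magnetic resonance \cite{fu,kupce} and adapted to NV centers by Genov {\it et al.} \cite{genov}. They gave the longest memory time in a recent experimental comparison of many protocols \cite{paul}. Genov {\it et al.} estimated that their sequences work at repetition rates between $(\sigma^2/\tau)^{1/3}$ and $\Omega^2/\sigma$, where $\tau$ is the bath correlation time.

These works evaluate particular protocols. Optimization under an energy constraint has been carried out to second order in the noise \cite{gordon}, and lower bounds on the error are known for ideal pulses with a minimum spacing \cite{kev}. We know of no earlier result that determines the order of the optimal coherence time over all waveforms of given power without assuming weak noise.

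We obtain such a result here. We prove a bound on the purity that holds for every drive, including CCD of any order, and we construct a drive that attains it up to a constant factor. In particular, the two frequency scales estimated in Ref.~\cite{genov} turn out to govern all drives. The results are analytical and contain no expansion in the noise strength.

\section{Model}

We use the rotating-frame Hamiltonian of Ref.~\cite{mishra} with general controls ($\hbar=1$),
\begin{align}
H(t)={}&b(t)Z-\sum_{i=\pm1}\Delta_i(t)|i\rangle\langle i|\nonumber\\
&+\sum_{i=\pm1}\frac{1+\epsilon_i(t)}{2}\bigl(\Omega_i(t)|i\rangle\langle0|+{\rm h.c.}\bigr).
\label{ham}
\end{align}
The hyperfine coupling gives $Z=S_z$, while $Z=S_z^2$ gives the common shift of the excited levels simulated in Ref.~\cite{mishra}. All results hold for both choices.

A drive consists of real detunings $\Delta_\pm(t)$ and complex Rabi frequencies $\Omega_\pm(t)$, chosen in advance. It is \emph{admissible} on $[0,T]$ if
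\begin{equation}
\frac1T\int_0^T\bigl(|\Omega_+|^2+|\Omega_-|^2\bigr)dt\le\Omega^2 .
\label{power}
\end{equation}
Peak power and bandwidth are unrestricted. An instantaneous diagonal unitary is equivalent to a jump in the phases of the two tones, so we allow such operations at no cost.

The bath field is a finite sum $b=\sum_jb_j$ of independent, centered OU processes with $\E[b_j(t)b_j(0)]=\sigma_j^2e^{-|t|/\tau_j}$. They are stationary, so the initial field is unknown. No constant below depends on the number of terms, and $1/f$ noise between two cutoffs is therefore included. The amplitude errors $\epsilon_\pm$ are two further independent stationary OU processes, with variance $\sigma_\epsilon^2\le1$ and correlation time $\tau_\epsilon$.

The purity of one known state is a poor test of a memory, since the undriven state $|0\rangle$ stays pure forever. We therefore use the channel $\Phi=\E\Ad U(T)$, where $U$ is the propagator and $\Ad U$ maps $\rho$ to $U\rho U^\dagger$. For a superoperator $X$ put $\|X\|_2^2=\Tr(X^\dagger X)/9$. The symbol $\|\cdot\|$ denotes the operator norm. Define
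\begin{equation}
P=\|\Phi\|_2^2,\qquad F=\tfrac19\Tr\Phi .
\end{equation}
Here $P$ is the purity of the Choi state, whose entropy is at least $-\log_3P$. The output purity averaged over pure inputs is $(1+3P)/4$. The quantity $F$ is the entanglement fidelity, and the Cauchy-Schwarz inequality gives $1-P\le2(1-F)$.

The bath enters through two functions,
\begin{equation}
S(\omega)=\sum_j\frac{2\sigma_j^2\tau_j}{1+\omega^2\tau_j^2},\qquad
s(t)^2=\sum_j\frac{\sigma_j^2\tau_j}{\tau_j+t}.
\end{equation}
The first is the spectrum. The second measures the part of the noise that is frozen over a time $t$. We define a time $L$ and two rates by
\begin{gather}
\Omega^2L=\Omega+s(L),\label{L}\\
\Gamma=S(1/L),\qquad \Gamma_\epsilon=\Omega^2L^2\sigma_\epsilon^2/\tau_\epsilon .
\end{gather}
Equation (\ref{L}) has a unique solution because $s$ decreases. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

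\begin{theorem}\label{lower}
Let $\kappa=1/25$. Every admissible drive satisfies
\begin{equation}
1-P\ge
\begin{cases}
c\min\{1,s(T)^2T^2\},&T\le\kappa L,\\
c\min\{1,\Gamma T\},&T\ge\kappa L .
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{upper}
For every $h\ge1$ and $T\ge ChL$ there is a drive with $|\Omega_+|^2+|\Omega_-|^2=\Omega^2$ at all times for which
\begin{align}
1-F\le C\Bigl[&h^2(\Gamma+\Gamma_\epsilon)T+e^{-h^2/16}\nonumber\\
&+e^{-1/(32\sigma_\epsilon^2)}+e^{-(T/ChL)^{3/10}}\Bigr].
\label{ub}
\end{align}
\end{theorem}

The parameter $h$ sets how far into the wings of the line the drive reaches. We construct the drive in Sec.~\ref{scheme} and prove Theorem~\ref{upper} in Sec.~\ref{fluct}. Theorem~\ref{lower} is proved in Sec.~\ref{limit}, and the coherence time follows in Sec.~\ref{time}.

\section{Concatenated chirped driving scheme for the NV spin}
\label{scheme}

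We first freeze the noise. Replace $b$ by a constant $\beta$, take $\epsilon_\pm$ constant, and write $x=(\beta,\Omega\epsilon_+,\Omega\epsilon_-)$. Let $W(t,x)$ be the propagator, with the trace of $H$ removed. Put $B=h\Omega^2L\ge\Omega$ and let $\mathcal B$ be the box
\begin{equation}
|x_1|\le B,\qquad |x_2|,|x_3|\le\Omega/2 .
\end{equation}
We want $W$ to return to the identity while its sensitivity to $x$ stays of order $hL$ at \emph{all} intermediate times.

The elementary block has duration $d$. In its first half only the $+$ tone is on, with $\Omega_+=\Omega$, and $\Delta_+$ is swept linearly from $-RB$ to $RB$. In the second half the same is done with the $-$ tone. Two ideal sweeps would permute the three levels cyclically, with phases that depend on $x$. Let $\Pi$ be the matrix of this permutation, and let
\begin{equation}
\mathcal M=\{\Pi D:\ D\text{ complex diagonal},\ \det D=1\}.
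\end{equation}
Every $M\in\mathcal M$ obeys $M^3=1$, whatever its phases.

Appendix~\ref{app} shows that for each $\eta>0$ there are numbers $R$ and $A$, depending only on $\eta$, with the following property. If $d\ge AhL$ and $x\in\mathcal B$, the block propagator $Q_0(x)$ lies within $\eta/2$ of a unitary element of $\mathcal M$.

We keep this accuracy fixed and remove the remaining error with phases alone. The method follows the fixed-point phase cycles of Tycko, Pines and Guckenheimer \cite{tycko} and the concatenation of Ref.~\cite{kl}. The cycle below is designed for three levels. With $u=e^{2\pi i/3}$, define
\begin{align}
D_{3m}&=\diag(1,i,-1)^m,&m&=0,\dots,3,\nonumber\\
D_{3m+1}=D_{3m+2}&=\diag(1,u,u^2)^m,&m&=0,1,2 .
\end{align}
Set $Q^{(j)}=\Pi D_j\Pi^{-1}QD_j^{-1}$ and
\begin{equation}
Q_{k+1}=Q_k^{(9)}\cdots Q_k^{(1)}Q_k^{(0)} .
\label{rec}
\end{equation}
Thus a block of level $k+1$ consists of ten blocks of level $k$ and phase jumps. The complete drive is three blocks of level $n$, so that $T=3\cdot10^nd$. For any $T\ge3AhL$ we can choose $n$ with $AhL\le d<10AhL$.

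\begin{lemma}\label{fixed}
There is an absolute $\eta>0$ with the following property. Let $Q_0$ be a complex matrix of determinant one within $\eta$ of a unitary element of $\mathcal M$. Then there is $M\in\mathcal M$ with $\|M^{\pm1}\|\le2$ and
\begin{equation}
\|M^{-1}Q_k-1\|\le2^{-2^k}\quad\text{for all }k\ge0 .
\label{conv}
\end{equation}
\end{lemma}

\begin{proof}
Call a matrix off-diagonal if its diagonal vanishes. By the inverse function theorem, a matrix of determinant one at a small distance $r$ from the identity can be written as $e^{E}e^{N}$. Here $E$ is diagonal and traceless, $N$ is off-diagonal, and both have norm at most $Cr$. Hence $Q_0=M_0e^{N_0}$ with $M_0\in\mathcal M$, $\|N_0\|\le C\eta$ and $\|M_0^{\pm1}\|\le1+C\eta$.

Let $Q=Me^N$ with $M\in\mathcal M$, $\|M^{\pm1}\|\le2$ and $N$ small and off-diagonal. Since $\Pi D_j\Pi^{-1}M=MD_j$, we have $Q^{(j)}=M\exp(D_jND_j^{-1})$. Moving all factors $M$ to the left and using $M^{10}=M$ gives
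\begin{equation}
Q^{(9)}\cdots Q^{(0)}=M\prod_{j=9}^{0}\exp\bigl(M^{-j}D_jND_j^{-1}M^j\bigr).
\end{equation}
The matrix $M^j$ depends only on $j$ modulo 3. Within each residue class, every entry of $N$ is multiplied by a complete set of powers of a nontrivial third or fourth root of unity. These sum to zero, so the term linear in $N$ vanishes. The right side is therefore $M[1+O(\|N\|^2)]$.

Applying the factorization again, we obtain $Q_k=M_ke^{N_k}$ with
\begin{equation}
\|N_{k+1}\|+\|M_k^{-1}M_{k+1}-1\|\le C\|N_k\|^2 .
\end{equation}
For small $\eta$, induction gives $\|N_k\|\le C\eta\,2^{-2^k}$ and $\|M_k^{\pm1}\|\le2$. The $M_k$ converge to some $M\in\mathcal M$, with $\|M^{-1}M_k-1\|\le C\eta\,2^{-2^k}$. Decreasing $\eta$ if necessary gives Eq.~(\ref{conv}).
\end{proof}

We fix this $\eta$, so that $R$ and $A$ are absolute constants.

\begin{lemma}\label{static}
For $x\in\mathcal B$, $0\le t\le T$ and $i=1,2,3$,
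\begin{equation}
\|\partial_{x_i}W(t,x)\|\le ChL,\quad \|W(T,x)-1\|\le C\,2^{-2^n}.
\end{equation}
\end{lemma}

\begin{proof}
The second bound follows from $W(T,x)=Q_n^3$, Eq.~(\ref{conv}) and $M^3=1$.

For the first, note that $H$ is affine in $x$, so $W$ extends to an entire function of $x$. Shift one coordinate by a complex number of modulus at most $c/d$. This changes the propagator of an elementary block, or of any part of it, by at most $\eta/2$ if $c$ is small. Lemma~\ref{fixed} therefore applies on this whole disk.

At time $t$ the propagator is a product of one incomplete elementary block, at most nine completed blocks of each level, and unitary diagonal matrices. Write each completed block of level $k$ as $M(1+E_k)$, with $\|E_k\|\le2^{-2^k}$. Any product $Y$ of factors $M$ and unitary diagonal matrices equals a unitary diagonal matrix times $1$, $M$ or $M^{-1}$. Hence $\|Y^{\pm1}\|\le2$. Moving all such factors to the left replaces each $E_k$ by some $Y^{-1}E_kY$, and so
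\begin{equation}
\|W(t,x)\|\le C\prod_{k\ge0}\bigl(1+4\cdot2^{-2^k}\bigr)^9\le C
\end{equation}
on the disk. Cauchy's estimate gives $\|\partial_{x_i}W\|\le Cd\le ChL$.
\end{proof}

The bound on the derivative does not depend on $n$. Static errors can thus be suppressed indefinitely without slowing the sweeps, which would increase the exposure to changes of the bath field.

\section{Fluctuations of the spin bath and the driving fields}
\label{fluct}

We now restore the time dependence of the noise. Call $b_j$ \emph{slow} if $\tau_j\ge L$ and \emph{fast} otherwise. Let $\beta$ be the sum of the slow components and $b_{\rm f}$ the sum of the fast ones. The definitions give
\begin{equation}
\E\beta^2\le2s(L)^2,\quad
\sum_{\rm slow}\frac{\sigma_j^2}{\tau_j}\le\frac{\Gamma}{L^2},\quad
\sum_{\rm fast}\sigma_j^2\tau_j\le\Gamma .
\label{split}
\end{equation}

Collect all $b_j$ and $\epsilon_\pm$ into a vector $y$ with components $y_a$. Its generator is $\mathcal L=\sum_a(\sigma_a^2\partial_a^2-y_a\partial_a)/\tau_a$. For superoperator-valued functions of $y$, define
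\begin{align}
\langle X,Y\rangle&=\tfrac19\,\E\,{\rm Re}\Tr\bigl[X(y)^\dagger Y(y)\bigr],\nonumber\\
\mathcal D(X,Y)&=-\langle X,\mathcal LY\rangle=\sum_a\frac{\sigma_a^2}{\tau_a}\langle\partial_aX,\partial_aY\rangle ,
\end{align}
where the average is over the stationary law. In this section $\|X\|_2^2=\langle X,X\rangle$ includes this average, and $\mathcal D(X)=\mathcal D(X,X)$.

The next lemma bounds the true error in terms of the frozen problem. It uses the Dirichlet-form method for reversible Markov processes \cite{kv}.

\begin{lemma}\label{energy}
Let $\chi(x)$ be smooth and compactly supported, with $0\le\chi\le1$, and put $G(t)=\chi(x)\Ad W(t,x)$. Then
\begin{align}
1-F\le{}&\|G(0)-1\|_2^2+\|G(T)-1\|_2^2\nonumber\\
&+\int_0^T\mathcal D(G)\,dt+4T\sum_{\rm fast}\sigma_j^2\tau_j .
\label{var}
\end{align}
\end{lemma}

\begin{proof}
Let $\Psi(t,y)=\E[\Ad U(t)\,|\,y(t)=y]$. Since the noise is reversible, $\Psi$ obeys the stochastic Liouville equation \cite{kubo}
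\begin{equation}
\partial_t\Psi=\mathcal L\Psi-i\ad_H\Psi,\qquad\Psi(0)=1,
\end{equation}
where $\ad_H=[H,\cdot\,]$. Given $y(t)=y$, the past of $y_a$ is $y_ae^{-(t-t')/\tau_a}$ plus a process that does not depend on $y$. Hence $\Psi$ is smooth in $y$ with bounded derivatives, which justifies the integrations by parts below. A phase jump multiplies $\Psi$ and $G$ by the same constant unitary and does not affect the argument.

The operator $-i\ad_H$ is skew-adjoint, and $G$ obeys $\partial_tG=-i\ad_{H-b_{\rm f}Z}G$. Therefore
\begin{align}
\frac{d}{dt}\|\Psi\|_2^2={}&-2\mathcal D(\Psi),\label{norm}\\
\frac{d}{dt}\|\Psi-G\|_2^2={}&-2\mathcal D(\Psi)+2\mathcal D(G,\Psi)\nonumber\\
&+2\langle\Psi,-ib_{\rm f}\ad_ZG\rangle .\label{diff}
\end{align}
The function $G$ does not depend on the fast components, and $\|\ad_Z\|\le2$. Gaussian integration by parts bounds the last term by
\begin{equation}
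\sum_{\rm fast}4\sigma_j^2\|\partial_j\Psi\|_2\le\sum_{\rm fast}\Bigl(\frac{\sigma_j^2}{\tau_j}\|\partial_j\Psi\|_2^2+4\sigma_j^2\tau_j\Bigr).
\end{equation}
The term $2\mathcal D(G,\Psi)$ is at most $\mathcal D(G)$ plus the part of $\mathcal D(\Psi)$ coming from the other components. Integrating Eq.~(\ref{diff}), with $I=\int_0^T\mathcal D(\Psi)\,dt$, gives
\begin{align}
I+\|\Psi(T)-G(T)\|_2^2\le{}&\|G(0)-1\|_2^2+\int_0^T\mathcal D(G)\,dt\nonumber\\
&+4T\sum_{\rm fast}\sigma_j^2\tau_j .
\end{align}
Finally, $F=\langle1,\Psi(T)\rangle$ and Eq.~(\ref{norm}) imply
\begin{align}
1-F&=I+\tfrac12\|\Psi(T)-1\|_2^2\nonumber\\
&\le I+\|\Psi(T)-G(T)\|_2^2+\|G(T)-1\|_2^2 .
\end{align}
The last two displays give Eq.~(\ref{var}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Choose $\chi$ equal to one on $\mathcal B/2$ and supported in $\mathcal B$, with first derivatives at most $C/\Omega\le CL$. Lemma~\ref{static} gives $\|\partial_{x_i}G\|\le ChL$ everywhere. By Eq.~(\ref{split}),
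\begin{equation}
\mathcal D(G)\le Ch^2(\Gamma+\Gamma_\epsilon),
\end{equation}
and the last term of Eq.~(\ref{var}) is at most $4\Gamma T$.

Since $B\ge hs(L)$, the probability that $x\notin\mathcal B/2$ is
\begin{equation}
p\le2e^{-h^2/16}+4e^{-1/(32\sigma_\epsilon^2)} .
\end{equation}
The first two terms of Eq.~(\ref{var}) sum to at most $5p+C4^{-2^n}$. As $2^n\ge(10^n)^{3/10}\ge(T/30AhL)^{3/10}$, Eq.~(\ref{ub}) follows.
\end{proof}

\section{Limit for arbitrary driving fields}
\label{limit}

The idea is that a drive needs a time of order $L$ to move the spin for most values of the unknown offset. Changes of the bath field on shorter times then act as they would without driving.

For $Z=S_z$ put $K=1-S_z$ and $|e\rangle=|1\rangle$. For $Z=S_z^2$ put $K=S_z^2$ and $|e\rangle=|0\rangle$. In both cases the bath couples to $\pm K$ up to a multiple of the identity. Also $K|e\rangle=0$, and the other two eigenvalues of $K$ lie in $[1,2]$.

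The following inequality is a three-level form of the nonlinear Parseval relation of Zakharov and Shabat \cite{zs}, which is used in pulse design to compute pulse energies \cite{epstein,magland}. We give a direct proof.

\begin{lemma}\label{parseval}
Let $V(t)$ be Hermitian and let $w(t)$ be the norm of the part of $V(t)|e\rangle$ orthogonal to $|e\rangle$. Let $a(\lambda)$ be the amplitude to remain in $|e\rangle$ after evolving for a time $t$ under $\lambda K+V$. Then
\begin{equation}
\int_{-\infty}^{\infty}\bigl(1-|a|^2\bigr)d\lambda\le2\pi\int_0^tw^2dt' ,
\label{pars}
\end{equation}
and $1-|a(\lambda)|^2\le t\int_0^tw^2dt'$ for every real $\lambda$.
\end{lemma}

\begin{proof}
Subtracting a multiple of the identity, we may assume $\langle e|V|e\rangle=0$. For ${\rm Im}\,\lambda=-r\le0$ the evolution is a contraction, so $|a|\le1$. The component $\psi_\perp$ of the state orthogonal to $|e\rangle$ satisfies
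\begin{equation}
\|\psi_\perp(t)\|\le\int_0^te^{-r(t-t')}w(t')\,dt' .
\end{equation}
Setting $r=0$ gives the second claim.

Next, $|\dot a|\le w\|\psi_\perp\|$. Young's convolution inequality then gives $r|1-a(-ir)|\le\int_0^tw^2dt'$. The function ${\rm Re}(1-a)$ is bounded, nonnegative and harmonic in the lower half-plane. Its Poisson representation yields
\begin{equation}
\frac1\pi\int_{-\infty}^\infty\frac{r^2\,{\rm Re}[1-a(\lambda)]}{\lambda^2+r^2}\,d\lambda\le\int_0^tw^2dt' .
\end{equation}
Let $r\to\infty$ and use $1-|a|^2\le2\,{\rm Re}(1-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Divide $[0,T]$ into $N=\lceil T/\kappa L\rceil$ intervals of equal length $\ell\le\kappa L$.

\emph{Step 1: splitting the noise.} Write $b=b'+b''$, where $b'$ and $b''$ are independent and each has half the covariance of $b$. On an interval $[t_0,t_1]$, the Cameron-Martin norm of the $j$th component of either one is
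\begin{equation}
\|f\|_j^2=\frac{f(t_0)^2+f(t_1)^2+\int(\tau_j\dot f^2+f^2/\tau_j)\,dt}{\sigma_j^2}.
\end{equation}
We use a standard property of Gaussian processes \cite{bogachev}. If $f_1,\dots,f_N$ are orthogonal in this norm, the process equals $\sum_k\xi_kf_k$ plus an independent remainder, where the $\xi_k$ are independent Gaussians of variance $\|f_k\|_j^{-2}$.

For $T>\kappa L$, let $\varphi_k$ be the parabola $6t(\ell-t)/\ell^3$ on the $k$th interval, with $t$ measured from its start, and zero elsewhere. These functions are orthogonal and
\begin{equation}
\|\varphi_k\|_j^2=\frac1{\sigma_j^2}\Bigl(\frac{12\tau_j}{\ell^3}+\frac{6}{5\tau_j\ell}\Bigr).
\end{equation}
For $T\le\kappa L$, take instead $\varphi_1=1/T$, and use $\|1\|_j^2=(2+\ell/\tau_j)/\sigma_j^2$. In both cases $\varphi_k\ge0$ and $\int\varphi_kdt=1$. Applying the decomposition to each component of $b'$ and summing gives
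\begin{equation}
b=\sum_k\xi_k\varphi_k+\tilde b .
\end{equation}
The $\xi_k$ are independent of each other and of $\tilde b$. Moving an independent part of each $\xi_k$ into $\tilde b$, we can make their variance equal to
\begin{equation}
v=\begin{cases}
\min\{1/24,\ s(T)^2T^2/2\},&T\le\kappa L,\\
\min\{1/24,\ \ell S(1/\ell)/24\},&T>\kappa L .
\end{cases}
\label{v}
\end{equation}

The process $\tilde b$ contains $b''$. Apply the decomposition to $b''$ with $f=1$ on any one interval. On that interval $\tilde b$ is a constant Gaussian offset $\lambda$, of variance at least $s(\ell)^2/2\ge s(L)^2/2$, plus a process independent of $\lambda$.

\emph{Step 2: the spin is rarely moved.} Let $U_k(t)$ be the propagator from the start of the $k$th interval, with $b$ replaced by $\tilde b$. Define
\begin{equation}
q_k=\int\varphi_k(t)\bigl(1-|\langle e|U_k(t)|e\rangle|^2\bigr)dt .
\end{equation}
We apply Lemma~\ref{parseval}, placing everything except $\lambda$ in $V$. Then $w^2\le\frac14\sum_i(1+\epsilon_i)^2|\Omega_i|^2$. By Eq.~(\ref{power}) and $\sigma_\epsilon\le1$, the integral of $w^2$ over an interval is at most $\Omega^2\ell/2$ after averaging over $k$ and $\epsilon_\pm$. The density of $\lambda$ is at most $1/[\sqrt\pi s(L)]$. Hence
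\begin{equation}
\frac1N\sum_k\E q_k\le\min\Bigl\{\frac{\sqrt\pi\,\Omega^2\ell}{s(L)},\frac{\Omega^2\ell^2}{2}\Bigr\}\le\frac16 .
\end{equation}
For the last inequality, Eq.~(\ref{L}) shows that the first entry is at most $2\sqrt\pi\kappa$ if $s(L)\ge\Omega$. Otherwise the second is at most $2\kappa^2$.

Call an interval \emph{exposed} if $q_k\le1/3$, and let $\phi$ be the fraction of exposed intervals. Markov's inequality gives $\E\phi\ge1/2$.

\emph{Step 3: loss in an exposed interval.} Condition on $\tilde b$ and $\epsilon_\pm$. Let $X(\xi)$ be the unitary channel of the $k$th interval when $\xi_k=\xi$. Put $\Phi_k=\E X(\xi_k)$ and $P_k=\|\Phi_k\|_2^2$. The Cauchy-Schwarz inequality and Gaussian integration by parts give
\begin{equation}
1-P_k=\E\|X-\Phi_k\|_2^2\ge\frac{\|\E[\xi X]\|_2^2}{v}=v\|\E X'\|_2^2 .
\end{equation}
Since $\|\ad_K\|\le2$ and $\int\varphi_kdt=1$, the Dyson series gives $\|X'''\|\le8$. Taylor's formula then shows that $\|\E X'-X'(0)\|_2\le4v\le1/6$.

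We have $X'(0)=\pm iX(0)\ad_Y$ with $Y=\int\varphi_kU_k^\dagger KU_k\,dt$. If $Y_0$ is the traceless part of $Y$, then
\begin{equation}
\|X'(0)\|_2^2=\tfrac23\Tr Y_0^2\ge\langle e|Y_0|e\rangle^2 .
\end{equation}
For $K=1-S_z$ we have $\Tr Y/3=1$ and $\langle e|Y|e\rangle\le2q_k$. For $K=S_z^2$ we have $\Tr Y/3=2/3$ and $\langle e|Y|e\rangle\le q_k$. In an exposed interval, both cases give $\|X'(0)\|_2\ge1/3$, and therefore $1-P_k\ge v/36$.

\emph{Step 4: later intervals cannot undo the loss.} The $\xi_k$ are independent, so the conditional channel is $\Phi_N\cdots\Phi_1$. It is a contraction on a space of dimension nine. The inequality of arithmetic and geometric means, applied to the squared singular values, gives $|\det\Phi_k|^{2/9}\le P_k$. The smallest squared singular value of the product is thus at most $\prod_kP_k$, and
\begin{equation}
\|\Phi_N\cdots\Phi_1\|_2^2\le\tfrac19\bigl(8+e^{-\phi Nv/36}\bigr).
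\end{equation}
Averaging the channel over $\tilde b$ and $\epsilon_\pm$ cannot raise the purity above its conditional mean. Using $1-e^{-\phi z}\ge\phi(1-e^{-z})$ for $z\ge0$, we obtain
\begin{equation}
1-P\ge\tfrac1{18}\bigl(1-e^{-Nv/36}\bigr).
\end{equation}

For $T\le\kappa L$, Eq.~(\ref{v}) gives the first bound of the theorem. For $T>\kappa L$ we have $\ell\ge\kappa L/2$. Hence $S(1/\ell)\ge(\ell/L)^2\Gamma\ge c\Gamma$ and $Nv\ge c\min\{1,\Gamma T\}$. At $T=\kappa L$ the same argument applies with one parabola.
\end{proof}

\section{Coherence time and dissipation}
\label{time}

Let $T_\delta$ be the supremum of the times at which some admissible drive achieves $1-P\le\delta$. This definition counts echoes, so coherence may be lost at intermediate times. Let $T_\delta^0$ be the same quantity without driving.

\begin{corollary}
Let $\delta$ be smaller than a suitable absolute constant, and put $\Lambda=\ln(1/\delta)$.

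(i) If $\Gamma L\le c\delta/\Lambda^5$, $\Gamma_\epsilon\le\Gamma$ and $\sigma_\epsilon^2\le c/\Lambda$, then
\begin{equation}
\frac{c\,\delta}{\Lambda\Gamma}\le T_\delta\le\frac{C\delta}{\Gamma}.
\end{equation}

(ii) If $\Gamma L\ge C\delta$, then $T_\delta^0\le T_\delta\le CT_\delta^0$.
\end{corollary}

\begin{proof}
(i) Theorem~\ref{lower} gives $T_\delta\le\max\{\kappa L,C\delta/\Gamma\}$, and $L\le\delta/\Gamma$ by hypothesis. For the other direction, let $C$ be the constant in Eq.~(\ref{ub}). Take $h^2=16\ln(8C/\delta)$ and $T=\delta/(16Ch^2\Gamma)$. The hypotheses make each term in the bracket at most $\delta/(8C)$. For the last term this requires $\Gamma L\le c\delta/\Lambda^{29/6}$, which holds. Thus $1-P\le2(1-F)\le\delta$.

(ii) Theorem~\ref{lower} now excludes all $T\ge\kappa L$, and it requires $s(T)^2T^2\le C\delta$ for smaller $T$. Without driving, the variance of $\int_0^Tb\,dt$ is at most $2s(T)^2T^2$, which gives $1-P\le\frac83s(T)^2T^2$. Since $s(T)^2T$ increases with $T$, dividing an allowed time by a fixed constant brings the undriven error below $\delta$.
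\end{proof}

Consider a single OU process with $\sigma\tau\gg1$. Whenever $L\le\tau$, we have $L\asymp(\Omega+\sigma)/\Omega^2$ and $\Gamma\asymp\sigma^2L^2/\tau$, where $\asymp$ means equality up to constant factors. The product $\Gamma L$ decreases with $\Omega$ and is of order one at
\begin{equation}
\Omega_c=\sigma(\sigma\tau)^{-1/6}.
\end{equation}
For fixed $\delta$, and amplitude noise as in (i), the corollary gives
\begin{equation}
T_\delta\asymp
\begin{cases}
1/\sigma,&\Omega\ll\Omega_c,\\
\tau(\Omega/\sigma)^4,&\Omega_c\ll\Omega\le\sigma,\\
\tau(\Omega/\sigma)^2,&\Omega\ge\sigma .
\end{cases}
\label{regimes}
\end{equation}
The last line is the scaling suggested by the golden-rule rate $S(\Omega)$. In the middle range that rate overestimates the achievable time by a factor $(\sigma/\Omega)^2$. On crossing $\Omega_c$, the coherence time rises from the free-decay time to the Hahn-echo time $(\tau/\sigma^2)^{1/3}$ within a bounded range of $\Omega/\Omega_c$.

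Finally, Ref.~\cite{mishra} also includes a Lindblad term. It has the form $-\frac\gamma2[\lambda_1,[\lambda_1,\rho]]$, where $\lambda_1$ is a Gell-Mann matrix. As a superoperator it has trace $-6\gamma$ and norm $2\gamma$. For any drive and any noise path, the propagator is then a contraction whose determinant has modulus $e^{-6\gamma T}$. The argument of Step 4 gives
\begin{equation}
1-P\ge\tfrac19\bigl(1-e^{-4\gamma T/3}\bigr).
\end{equation}
By Duhamel's formula, this term changes $P$ by at most $4\gamma T$ and $F$ by at most $2\gamma T$. Taking the larger of the two resulting lower bounds, we find that Theorem~\ref{lower} for $T\ge\kappa L$ holds with $\Gamma+\gamma$ in place of $\Gamma$. So does Theorem~\ref{upper}. The Markovian rate is therefore simply added, and no drive removes it for an unknown state.

\section{Conclusion}

We have determined the order of the longest coherence time that any power-limited drive can give a three-level NV spin in a Gaussian bath with a spectrum made of Lorentzians. The drive can move the relevant noise frequency only up to $\Omega^2/(\Omega+s)$. A concatenated sequence of sweeps reaches this limit without exceeding the mean power at any instant. For OU noise the result is the three regimes of Eq.~(\ref{regimes}).

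The results concern scaling. The constants in the two theorems are far apart and have not been optimized, so the sequence is not offered as a tuned experimental protocol. The dependence on the error threshold is determined up to a factor $\ln(1/\delta)$, and the corollary does not cover the crossover between its two cases. Optimality is proved when the amplitude noise does not dominate the bath noise. We have also treated the bath as classical and used the rotating-wave model, which requires the sweep range to be small compared with the separation of the two transitions.

\appendix

\section{Accuracy of one sweep: A two-level estimate}
\label{app}

During one sweep the third level is uncoupled and acquires only a phase. Up to a multiple of the identity, the driven pair has the Hamiltonian
\begin{equation}
\tfrac12\bigl[z(t)\sigma_z+\Omega'\sigma_x\bigr],\qquad \Omega/2\le\Omega'\le3\Omega/2 .
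\end{equation}
The detuning $z$ changes linearly at the rate $\nu=4RB/d$. For $x\in\mathcal B$ and $R>1$, its end values have opposite signs and modulus at least $(R-1)B$.

Put $E=\sqrt{z^2+\Omega'^2}$ and $\cos\theta=z/E$. In the adiabatic basis, with dynamical phases removed, the amplitudes obey
\begin{equation}
\dot c_\pm=\pm\tfrac12\dot\theta\,e^{\pm i\int E\,dt}\,c_\mp .
\end{equation}
The function $g=|\dot\theta|/(2E)=\Omega'\nu/(2E^3)$ has a single maximum,
\begin{equation}
g_0=\frac{\nu}{2\Omega'^2}\le\frac{8RhL}{d}.
\end{equation}
Start with $c_+=0$ and integrate the equation for $c_+$ by parts. The boundary terms and the total variation of $g$ together contribute at most $2g_0$. The term containing $\dot c_-$ contributes at most $g_0\int|\dot\theta|\,dt/2\le\pi g_0/2$. The nonadiabatic amplitude is therefore at most $4g_0$.

At each end of the sweep, the adiabatic states differ from the bare states by an angle of at most $\Omega'/(2|z|)\le3/[4(R-1)]$, since $B\ge\Omega$. The amplitude for failing to exchange the two levels is thus at most
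\begin{equation}
\alpha=\frac{32RhL}{d}+\frac{3}{2(R-1)} .
\end{equation}
A $2\times2$ unitary whose diagonal entries have modulus at most $\alpha$ lies within $\sqrt2\,\alpha$ of an antidiagonal unitary. The product of the two sweeps therefore lies within $2\sqrt2\,\alpha$ of $\Pi$ times a diagonal unitary. Since $\det Q_0=1$, a scalar phase of size $O(\alpha)$ places that matrix in $\mathcal M$. Choosing first $R$ and then $A$ large makes the total distance at most $\eta/2$ for all $d\ge AhL$.

\begin{thebibliography}{99}
\bibitem{delange} G. de Lange, Z. H. Wang, D. Rist\`e, V. V. Dobrovitski, and R. Hanson, Science {\bf 330}, 60 (2010).
\bibitem{cai} J.-M. Cai {\it et al.}, New J. Phys. {\bf 14}, 113023 (2012).
\bibitem{mishra} S. K. Mishra, L. Chotorlishvili, A. R. P. Rau, and J. Berakdar, arXiv:1409.2005.
\bibitem{salhov} A. Salhov, S. Nechushtan, and A. Retzker, arXiv:2601.19719.
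\bibitem{kuno} T. Kuno {\it et al.}, arXiv:2601.11245.
\bibitem{yuan} X. Yuan {\it et al.}, arXiv:2203.00852.
\bibitem{tripathi} V. Tripathi {\it et al.}, arXiv:2407.04893.
\bibitem{fu} R. Fu and G. Bodenhausen, Chem. Phys. Lett. {\bf 245}, 415 (1995).
\bibitem{kupce} \=E. Kup\v{c}e and R. Freeman, J. Magn. Reson. A {\bf 115}, 273 (1995).
\bibitem{genov} G. T. Genov, Y. Ben-Shalom, F. Jelezko, A. Retzker, and N. Bar-Gill, arXiv:1910.01253.
\bibitem{paul} R. Paul {\it et al.}, arXiv:2610.39693.
\bibitem{gordon} G. Gordon, G. Kurizki, and D. A. Lidar, Phys. Rev. Lett. {\bf 101}, 010403 (2008).
\bibitem{kev} K. Khodjasteh, T. Erd\'elyi, and L. Viola, arXiv:1009.1810.
\bibitem{tycko} R. Tycko, A. Pines, and J. Guckenheimer, J. Chem. Phys. {\bf 83}, 2775 (1985).
\bibitem{kl} K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. {\bf 95}, 180501 (2005).
\bibitem{kv} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. {\bf 104}, 1 (1986).
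\bibitem{kubo} R. Kubo, J. Math. Phys. {\bf 4}, 174 (1963).
\bibitem{zs} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{epstein} C. L. Epstein, J. Magn. Reson. {\bf 167}, 185 (2004).
\bibitem{magland} J. F. Magland, arXiv:0903.4363.
\bibitem{bogachev} V. I. Bogachev, {\it Gaussian Measures} (American Mathematical Society, Providence, 1998).
\end{thebibliography}

\end{document}
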